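# All polynomial first integrals of the geodesic flows on the coefficient bodies of univalent functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markina, Prokhorov and Vasil'ev defined a sub-Riemannian geodesic flow on the $n$-th coefficient body of univalent functions and integrated it for $n=3$. We prove that this flow is Liouville integrable, with integrals polynomial in the momenta, analytic, or rational, if and only if $n\le4$. For every $n\ge5$ we find all its Killing tensors, of all degrees and on every connected open set. We also prove non-integrability for $n\ge5$ for every left-invariant Hermitian metric, and for every left-invariant metric on the group of jets with real coefficients. The last result answers the metric part of a question of Taimanov in these classes of integrals.

## 1. Setting and results

Let $G_n\cong\mathbb C^n$, $n\ge2$, be the group of jets
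$$f(z)=z+c_1z^2+\dots+c_nz^{n+1}\pmod{z^{n+2}}$$
under composition. The coefficient body $\mathcal M_n\subset G_n$ consists of jets of functions univalent in the unit disk. Let $V_n\subset G_n$ be the subgroup of jets with real coefficients.

Kirillov's vector fields $L_kf=z^{k+1}f'$ are left-invariant, and the fields $R_kf=f^{k+1}$ are right-invariant. Let $l_k,r_k$ be the corresponding functions linear in the momenta $p_1,\dots,p_n$. All variables with index greater than $n$ are zero. With $\{c_j,p_k\}=\{\bar c_j,\bar p_k\}=\delta_{jk}$ we have
$$\{l_j,l_k\}=(k-j)l_{j+k},\qquad \{r_j,r_k\}=(j-k)r_{j+k},\qquad \{l_j,r_k\}=0.\tag{1}$$
Barred variables commute with unbarred ones. Up to a constant factor, the momentum of the rotations $c_k\mapsto e^{ik\theta}c_k$ is
$$J=\sum_k k(c_kp_k-\bar c_k\bar p_k).$$

We study the Hamiltonians
$$H=\sum w_{jk}l_j\bar l_k\ \text{ on }T^*G_n\quad\text{(complex case)},\qquad H=\sum w_{jk}l_jl_k\ \text{ on }T^*V_n\quad\text{(real case)}.\tag{2}$$
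The matrix $(w_{jk})$ is Hermitian, respectively real symmetric. It is positive semidefinite, and its block $(w_{jk})_{j,k\le2}$ is positive definite. Thus (2) covers all left-invariant Riemannian and bracket-generating sub-Riemannian metrics on $V_n$, and all Hermitian ones on $G_n$. The functions $r_k,\bar r_k$ are always integrals.

A *Killing tensor* on a connected open subset $U$ of the group is an integral on $T^*U$ that is polynomial in the momenta, with $C^1$ coefficients. For example, $U$ may be the interior of $\mathcal M_n$. Call a complex-valued integral *tame* if it is one of the following:

- a Killing tensor;
- real-analytic on a connected open subset of phase space that meets the zero section;
- rational in the coordinates, the momenta and their conjugates.

### Previous results

Markina, Prokhorov and Vasil'ev [1] introduced $H=|l_1|^2+|l_2|^2$, derived the geodesic equations, and solved them for $n=3$. Markina and Vasil'ev [2] studied $H=\sum|l_k|^2$ and found special geodesics. I know of no earlier result deciding the integrability of either flow for $n\ge4$.

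Taimanov [3] described the coadjoint orbits of $V_n$. His Question 2 asks whether, for $n\ge5$, there are integrable Euler equations, including those of left-invariant metrics. Ovando [4] found integrable metrics on all nilpotent groups of dimension at most 5 and step 2 or 3. The group $V_5$ has step 4.

Non-integrability is known for a six-dimensional Carnot group [5] and for free Carnot groups of step at least 4 [6]. For several other Carnot groups, additional integrals of low degree (up to 6) were excluded by computer [7]. These results do not cover $G_n$ or $V_n$. Describing Killing tensors of arbitrary degree for left-invariant metrics on nilpotent groups is part of Problem 60 in [8].

### New results

**Theorem A.** Let $H=\sum w_k|l_k|^2$ on $T^*G_n$, with $w_1,w_2>0$ and all $w_k\ge0$. This includes the flows of [1] and [2].

1. For $n\le4$ the flow is Liouville integrable with polynomial integrals. For $n=4$ the missing integral is the sextic (13), and generic geodesics are found by hyperelliptic quadratures of genus 2 followed by integrations.
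2. For $n\ge5$, on every connected open $U\subset G_n$, the algebra of Killing tensors is
$$\mathbb C[r_1,\dots,r_n,\bar r_1,\dots,\bar r_n,J,H].$$
These generators are algebraically independent. The maximal number of independent commuting tame integrals is exactly $2\lfloor n/2\rfloor+3$, which is less than the $2n$ needed for integrability.

**Theorem B.** For $n\ge5$, every Hamiltonian (2) on $T^*G_n$ has at most $2n+3$ independent tame integrals, and at most $2\lfloor n/2\rfloor+5<2n$ independent commuting ones.

**Theorem C.** Let $n\ge4$, and let $H$ be any Hamiltonian (2) on $T^*V_n$. On every connected open set, the algebra of real Killing tensors is $\mathbb R[r_1,\dots,r_n,H]$. The maximal number of independent commuting tame integrals is $\lfloor n/2\rfloor+2$, which is less than $n$ for $n\ge5$.

Every integral of the Euler equation that is rational, or analytic on a connected neighbourhood of $0$, is functionally dependent on $H$ on generic coadjoint orbits. So for $n\ge5$ no left-invariant metric on $V_n$ has an Euler equation integrable in these classes.

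No claim is made about integrals that are not tame, such as general $C^\infty$ integrals.

The proof degenerates the complex flow to motion in the planar potential $|P(x)|^2$, where $\deg P=n-2$. We find all integrals of this limit by counting zeros on its complex zero-energy level. The limit has one extra symmetry, and we show that it does not survive the deformation back to $G_n$.

## 2. Coordinates and weights

In algebraic arguments, barred variables are independent variables. Each formula has a barred counterpart. In the real case, omit the barred variables.

Write $f(z)=s(\zeta)$, where
$$\zeta=\frac z{1+xz},\qquad s(\zeta)=\zeta+\sum_{k=2}^ny_k\zeta^{k+1}.$$
The change $c\leftrightarrow(x,y_2,\dots,y_n)$ is polynomial in both directions. Let $u,a_2,\dots,a_n$ be the conjugate momenta.

We have $\partial_xf=-z^2f'$ and $z^{k+1}f'=\zeta^{k+1}(1-x\zeta)^{1-k}s'(\zeta)$. Hence, for $k\ge2$,
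$$l_1=-u,\qquad l_k=\sum_{j\ge0}\binom{k+j-2}{j}x^jb_{k+j},\qquad b_k=a_k+\sum_{i\ge2}(i+1)y_ia_{i+k}.\tag{3}$$
In particular $l_2=P+P_1$, where
$$P(x)=\sum_{k=2}^na_kx^{k-2},\qquad P_1=\sum_{i,k\ge2}(i+1)a_{i+k}y_ix^{k-2}.$$

Put $d=n-2$. For a polynomial $A=\sum_{j=0}^dA_jx^j$, put $y[A]=\sum A_jy_{j+2}$. Define
$$I=u+y[P'].$$
For $k\ge2$ we have $R_kx=0$ and $R_ks=s^{k+1}$. Also $R_1x=-1$ and $R_1s=s^2-\zeta^2s'$. Therefore
$$r_1=-I+\sum_{i,j\ge2}a_{i+j+1}y_iy_j,\qquad r_k=\sum_ja_j\,[\zeta^{j+1}]s^{k+1}\quad(k\ge2),\tag{4}$$
where $[\zeta^{j+1}]$ extracts a coefficient. Finally,
$$J=xu-\bar x\bar u+\sum k(a_ky_k-\bar a_k\bar y_k).$$

Assign the weights
$$\operatorname{wt}x=-1,\quad \operatorname{wt}u=1,\quad \operatorname{wt}y_k=1-k,\quad \operatorname{wt}a_k=k-1,$$
and the same weights to the barred variables. Weights add under the Poisson bracket. A nonzero rational function $\Phi$ has a formal expansion in homogeneous rational functions of increasing weight. Let $\Phi^\circ$ be its lowest part, and $\operatorname{ord}\Phi$ the weight of that part.

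By (3) and (4),
$$l_1^\circ=-u,\quad l_2^\circ=P,\quad r_1^\circ=-I,\quad r_k^\circ=a_k\ \ (k\ge2),\quad J^\circ=J,\tag{5}$$
and $\operatorname{ord}l_k=k-1$ for $k\ge2$. Completing the square gives
$$H^\circ=w_{11}\bigl(|u+\gamma P|^2+t^2|P|^2\bigr)$$
with constants $\gamma$ and $t>0$. The substitution
$$\tilde u=u+\gamma P,\qquad \tilde a_k=ta_k,\qquad \tilde y_k=t^{-1}\Bigl(y_k-\frac{\gamma x^{k-1}}{k-1}\Bigr)$$
preserves the weights and the form $u\,dx+\sum a_k\,dy_k$. It gives $\tilde I=I+\gamma a_2$, so it preserves the linear span of $I,a_2,\dots,a_n$. Up to this substitution and a constant factor, $H^\circ$ equals
$$H_0=u\bar u+P\bar P\quad\text{(complex case)},\qquad H_0=\tfrac12(u^2+P^2)\quad\text{(real case)}.\tag{6}$$
These are the geodesic Hamiltonians of the model filiform Carnot groups; compare the reduction in [9].

If $\Phi$ is a rational integral of $H$, then $\Phi^\circ$ is an integral of $H^\circ$. We use the following form of Ziglin's lemma [10].

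**Lemma 1.** If $H$ has $\nu$ algebraically independent rational integrals, then it has $\nu$ rational integrals with algebraically independent lowest parts.

*Proof.* Give the differential of each coordinate the weight of that coordinate. Among independent $\nu$-tuples of integrals, choose one that minimizes the nonnegative integer
$$e=\operatorname{ord}(df_1\wedge\dots\wedge df_\nu)-\sum\operatorname{ord}f_i.$$
Suppose the $f_i^\circ$ are dependent. Choose a nonzero weighted homogeneous relation $Q(f^\circ)=0$ of least total degree, and let $\sigma$ be its weight. Choose $i$ with $\partial_iQ\ne0$. Then $\partial_iQ(f^\circ)\ne0$, so $\operatorname{ord}\partial_iQ(f)=\sigma-\operatorname{ord}f_i$, while $\operatorname{ord}Q(f)>\sigma$. Replacing $f_i$ by $Q(f)$ multiplies the wedge product by $\partial_iQ(f)$ and decreases $e$. This is a contradiction. ∎

## 3. Local Killing tensors are polynomials

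**Proposition 2.** For every Hamiltonian (2), every Killing tensor on a connected open set $U$ is polynomial in all the phase space variables.

*Proof.* The components of a Killing tensor that are homogeneous in the momenta are again integrals. Let $\mathcal K$ be the space of Killing tensors on $U$ that are homogeneous of degree $N$.

*Step 1: $\mathcal K$ is finite-dimensional and its elements are analytic.* We adapt an idea of Kruglikov and Matveev [12]. Fix $g_0\in U$. Agrachev [11, Theorem 1] proved that, for a bracket-generating distribution on a complete Riemannian manifold, the sub-Riemannian exponential map at any point has a regular point. This applies here, since our metric extends to a left-invariant Riemannian metric. Our exponential map is analytic on a star-shaped domain, so its regular points are dense.

We can therefore choose regular covectors $\xi_1,\dots,\xi_M$ at $g_0$ such that the evaluations at the $\xi_i$ form a basis of the dual of the space of forms of degree $N$. We take them so small that their trajectories stay over $U$ for $0\le t\le1$. Let $g_i$ be the endpoints.

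By the implicit function theorem, each $g$ near $g_0$ is joined to $g_i$ by a trajectory over $U$ whose initial and final covectors $\xi_i(g),\xi_i'(g)$ depend analytically on $g$, with $\xi_i(g_0)=\xi_i$. For $\Phi\in\mathcal K$,
$$\Phi(g,\xi_i(g))=\Phi(g_i,\xi_i'(g)),\qquad i=1,\dots,M.$$
This is an invertible linear system for the coefficients of $\Phi(g,\cdot)$. So $\Phi$ is analytic near $g_0$, and it is determined there by the finitely many forms $\Phi(g_i,\cdot)$. Since $g_0$ is arbitrary and $U$ is connected, Step 1 follows.

*Step 2: translations act nilpotently.* The operators $\{\cdot,r_k\}$ and $\{\cdot,\bar r_k\}$ represent a nilpotent Lie algebra on $\mathcal K$. Hence $\mathcal K$ is a sum of generalized weight spaces, each containing a common eigenvector $\Phi\ne0$:
$$\{\Phi,r_k\}=\chi_k\Phi,\qquad \{\Phi,\bar r_k\}=\chi'_k\Phi.$$
By (1), $\chi_k=\chi_k'=0$ for $k\ge3$. Put
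$$\theta=\chi_1c_1+\chi_2(c_2-c_1^2)+\chi_1'\bar c_1+\chi_2'(\bar c_2-\bar c_1^2).$$
Then $R_k\theta=L_k\theta=\chi_k$ and $\bar R_k\theta=\bar L_k\theta=\chi'_k$. So $\Psi=e^{-\theta}\Phi$ is a polynomial in $l,\bar l$ with constant coefficients, and
$$\{\Psi,H\}=-\{\theta,H\}\Psi.$$
Here $\{\theta,H\}=\sum w_{jk}(\chi_j\bar l_k+\chi'_kl_j)$, or $2\sum w_{jk}\chi_jl_k$ in the real case.

If $\theta\ne0$, then $\{\theta,H\}$ has order 1, because $(w_{jk})_{j,k\le2}$ is invertible. But all terms of $\{\Psi,H\}$ have weight at least $\operatorname{ord}\Psi+2$. Hence $\theta=0$. All weights of the representation vanish, so every operator in it is nilpotent.

*Step 3.* Expand any $\Phi\in\mathcal K$ in monomials in $l,\bar l$, and let $\varphi$ be one of its coefficients. By Step 2, $X^{\dim\mathcal K}\varphi=0$ for every right-invariant field $X$. So the Taylor series of $\xi\mapsto\varphi(\exp(\xi)g_0)$ terminates, where $\exp$ is the group exponential. For a unipotent group this map and its inverse are polynomial. Thus $\varphi$ is polynomial near $g_0$, and hence on $U$. ∎

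## 4. The integrals of the limit systems

**Proposition 3.** The ring of polynomial integrals of $H_0$ is

- $\mathbb C[a,\bar a,I,\bar I,J,K,H_0]$, where $K=y[P]-\bar y[\bar P]$, in the complex case with $n\ge5$;
- $\mathbb C[a,I,H_0]$ in the real case with $n\ge4$.

These $2n+3$, respectively $n+1$, generators are algebraically independent. The rational integrals of $H_0$ form the fraction field of this ring.

The proof occupies this section. Put $D=\{\cdot,H_0\}$. Since $Da_k=D\bar a_k=0$, we first work over an algebraic closure $\Bbbk$ of $\mathbb C(a,\bar a)$.

### 4.1. The complex zero-energy level

In the complex case,
$$Dx=\bar u,\qquad Du=-P'\bar P,\qquad Dy[A]=A\bar P.$$
Put $T=xu+y[(xP)']$. Then
$$DI=D\bar I=DK=0,\qquad DT=D\bar T=H_0,\qquad J=T-\bar T+K.$$

Let $S(x)=\int_0^xP$. Over $\Bbbk$, the polynomial $P$ has $d$ simple roots, and $S$ takes distinct values at them. Indeed, this is a Zariski open condition on the coefficients, and $x^d-1$ satisfies it. The same holds for $\bar P$ and $\bar S$.

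Let $\mathcal R=\Bbbk[x,\bar x,u,\bar u]$ and $\mathcal R_0=\mathcal R/(H_0)$.

**Lemma 4.** Let $d\ge3$. Let $g\in\mathcal R_0$, and let $A(x),B(\bar x)$ be polynomials over $\Bbbk$ of degree at most $d$. If $D$ kills $g+y[A]+\bar y[B]$ in $\mathcal R_0[y,\bar y]$, then this element is a $\Bbbk$-linear combination of $1,I,\bar I,T,\bar T,K$.

*Proof.* The ring $\mathcal R_0$ is free over $\Bbbk[x,\bar x]$ with basis $1,u^j,\bar u^j$ ($j\ge1$). So the substitution
$$u=\lambda P,\qquad \bar u=-\lambda^{-1}\bar P$$
embeds $\mathcal R_0$ in $\Bbbk[x,\bar x,\lambda^{\pm1}]$. Every element of the image has the following property:

$(*)$ For $j\ge1$, the coefficient of $\lambda^j$ is divisible by $P^j$, and the coefficient of $\lambda^{-j}$ is divisible by $\bar P^j$.

The derivation $D$ extends to
$$\delta=-\mu_{\bar x}\partial_x+\mu_x\partial_{\bar x},\qquad \mu=\lambda S(x)+\lambda^{-1}\bar S(\bar x).$$

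We claim that $\ker\delta=\Bbbk[\lambda^{\pm1},\mu]$. Let $\delta F=0$, and let $F_*$ be the top homogeneous part of $F$ in $(x,\bar x)$, of degree $e>0$. The top part of $\mu$ is
$$\mu_*=\frac{\lambda a_nx^{d+1}+\lambda^{-1}\bar a_n\bar x^{d+1}}{d+1}.$$
The Jacobian of $F_*$ and $\mu_*$ vanishes, so Euler's identity gives $F_*^{d+1}/\mu_*^e\in\Bbbk(\lambda)$. Since $\mu_*$ is squarefree over $\Bbbk(\lambda)$, we get $F_*=b\mu_*^j$ for an integer $j$ and some $b\in\Bbbk(\lambda)$. The coefficient of $x^e$ shows that $b\in\Bbbk[\lambda^{\pm1}]$. Subtracting $b\mu^j$ and using induction on $e$ proves the claim.

Let $\hat A,\hat B$ be primitives of $A,B$. The hypothesis says $\delta g=-A\bar P-BP$. Hence
$$g=\lambda\hat A(x)-\lambda^{-1}\hat B(\bar x)+\phi(\lambda,\mu),\qquad \phi\in\Bbbk[\lambda^{\pm1},\mu].\tag{7}$$
Suppose $\phi\neq0$. Taking maxima over the monomials $\lambda^i\mu^j$ of $\phi$, put
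$$N=\max j,\qquad M_+=\max(j+i),\qquad M_-=\max(j-i).$$
Then $2N\le M_++M_-$.

If $M_+\ge2$, the coefficient of $\lambda^{M_+}$ in (7) is $\psi(S(x))$ for a nonzero polynomial $\psi$ of degree at most $N$. By $(*)$ it is divisible by $P^{M_+}$. At each root $x_i$ of $P$, the function $S-S(x_i)$ vanishes to order exactly 2. So $\psi$ vanishes to order at least $M_+/2$ at each of the $d$ distinct points $S(x_i)$. This gives $N\ge dM_+/2$.

The same argument applies to the coefficient of $\lambda^{-M_-}$. Therefore
$$M_\pm\le\max(1,2N/d),\qquad\text{and so}\qquad N\le\max(1,2N/d).$$
Since $d\ge3$, this forces $N\le1$, and then $M_\pm\le1$. In all cases, then,
$$\phi=\kappa_0+\kappa_+\lambda+\kappa_-\lambda^{-1}+\kappa\mu$$
with coefficients in $\Bbbk$.

The coefficients of $\lambda^{\pm1}$ in (7) now have degree at most $d+1$. By $(*)$,
$$\hat A+\kappa S+\kappa_+=(\alpha+\beta x)P,\qquad \hat B-\kappa\bar S-\kappa_-=(\alpha'+\beta'\bar x)\bar P$$
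for some $\alpha,\beta,\alpha',\beta'\in\Bbbk$. Thus $g=\kappa_0+(\alpha+\beta x)u+(\alpha'+\beta'\bar x)\bar u$. Differentiating the two identities gives
$$g+y[A]+\bar y[B]=\kappa_0+\alpha I+\beta T+\alpha'\bar I+\beta'\bar T-\kappa K.\qquad∎$$

### 4.2. The complex kernel over $\Bbbk$

The polynomials $P',(xP)',P$ are linearly independent, because $P$ has at least two roots and they are simple. So the parts of $I,\bar I,J,K,T$ that are linear in $(y,\bar y)$ are independent. Complete them to a basis by linear forms $\eta=(\eta_i)$. Then
$$\mathcal R[y,\bar y]=\mathcal R[\eta][I,\bar I,J,K,T]$$
is a polynomial ring in these generators.

We first show that the kernel of $D$ on $\mathcal R_0[\eta]$ is $\Bbbk$. By Lemma 4, kernel elements of degree 0 in $\eta$ are constant. The operators $\partial/\partial\eta_i$ commute with $D$. So a kernel element of positive degree can be differentiated to a kernel element $g+\sum\beta_i\eta_i$ of degree exactly 1. Each $\beta_i$ lies in the kernel and is therefore constant. This contradicts Lemma 4 and the choice of $\eta$.

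Now let $\Phi\in\mathcal R[y,\bar y]$ satisfy $D\Phi=0$. Modulo $H_0$, the derivation $D$ kills $I,\bar I,J,K,T$. By the previous paragraph,
$$\Phi=\phi(I,\bar I,J,K,T)+H_0\Psi$$
for a polynomial $\phi$ over $\Bbbk$. Applying $D$ and dividing by $H_0$ gives $\phi_T+D\Psi=0$.

The vector field $D$ vanishes wherever $u=\bar u=P(x)=\bar P(\bar x)=0$. On this set $y,\bar y$ are arbitrary, so $(I,\bar I,J,K,T)$ takes every value in $\Bbbk^5$. Hence $\phi_T=0$, and then $D\Psi=0$. Induction on the degree in $(u,\bar u)$, computed in the new generators, gives
$$\ker D=\Bbbk[I,\bar I,J,K,H_0].\tag{8}$$

### 4.3. The real kernel over $\Bbbk$

Here $Dx=u$, $Du=-PP'$ and $Dy[A]=AP$. Put $h=u^2+P^2$. Every $g\in\Bbbk[x,u]$ is uniquely $g_0+ug_1$ with $g_0,g_1\in\Bbbk[h][x]$. Let $A\in\Bbbk[h][x]$ have degree at most $d$ in $x$. The equation $D(g+y[A])=0$ is equivalent to
$$\partial_xg_0=0,\qquad (h-P^2)\partial_xg_1-PP'g_1+AP=0.$$

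If $g_1\ne0$ has degree $e$ in $x$, then $(h-P^2)\partial_xg_1-PP'g_1$ has degree exactly $e+2d-1$. Hence $g_1=\alpha(h)+\beta(h)x$. Reducing modulo $P$ gives $\beta=0$, and so $A=\alpha P'$. In particular, if $A$ has no $x^{d-1}$ term, then $A=0$ and $g\in\Bbbk[h]$.

Let $\eta$ consist of the $y_k$ with $k\ne n-1$, so that $\Bbbk[x,u,y]=\Bbbk[x,u,\eta][I]$. Kernel elements of $\Bbbk[x,u,\eta]$ of degree 0 in $\eta$ lie in $\Bbbk[h]$. One of positive degree could be differentiated to a kernel element $g+\sum\beta_i(h)\eta_i$ of degree exactly 1, which we have just excluded. Thus
$$\ker D=\Bbbk[I,H_0].\tag{9}$$

### 4.4. End of the proof of Proposition 3

*Independence.* Give $a,\bar a$ numerical values. In the complex case, the restrictions of $I,\bar I,J,H_0$ to $y=\bar y=0$ are
$$u,\quad \bar u,\quad xu-\bar x\bar u,\quad u\bar u+P\bar P.$$
Their Jacobian is $\pm(uP\bar P'+\bar uP'\bar P)$. The function $K$ vanishes on this subspace, and $dK\ne0$ if $a\ne0$. So the five generators in (8) are independent unless $P\bar P$ is constant. In the real case, $I$ and $H_0$ are independent unless $P$ is constant. In both cases the exceptional parameters have codimension at least 2.

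*Polynomial integrals.* Let $\Phi$ be a polynomial integral over $\mathbb C$. By (8) or (9) and linear algebra, it is a polynomial in those generators with coefficients in $\mathbb C(a,\bar a)$. Let $q(a,\bar a)$ be the least common denominator of the coefficients. If $q$ were nonconstant, multiplying by $q$ and specializing to a generic point of a component of $\{q=0\}$ would give a nontrivial relation among the specialized generators. This is impossible, so $q$ is constant.

*Rational integrals.* We use a time-reversal argument as in [13]. Let $\Phi_1/\Phi_2$ be an integral in lowest terms. Then $D\Phi_i=\Lambda\Phi_i$ for a common polynomial $\Lambda$. Use the auxiliary degrees
$$\deg x=1,\quad \deg u=d,\quad \deg y_k=d+1,\quad \deg a_k=0,$$
and the same for barred variables. The derivation $D$ raises degree by at most $d-1$, so $\Lambda$ does not involve $u,\bar u,y,\bar y$.

The involution $\tau$ that changes the signs of $u,\bar u,y,\bar y$ anticommutes with $D$ and fixes $\Lambda$. Hence $\Phi_1\cdot\tau\Phi_2$ and $\Phi_2\cdot\tau\Phi_2$ are polynomial integrals. Their quotient is $\Phi_1/\Phi_2$. ∎

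## 5. The extra integral does not survive

**Proposition 5.** Let $n\ge5$ and $H=\sum w_k|l_k|^2$ with $w_1=w_2=1$. The lowest part of every nonzero rational integral of $H$ lies in $\mathbb C(a,\bar a,I,\bar I,J,H_0)$.

*Proof.* By (3), $H=H_0+H_1+(\text{terms of weight}\ge4)$, where $H_1=P_1\bar P+P\bar P_1$ has weight 3. Let $\Phi=\Phi^\circ+\Phi^1+\cdots$ be a rational integral, with $\Phi^1$ of weight $\operatorname{ord}\Phi+1$. The two lowest terms of $\{\Phi,H\}=0$ give
$$D\Phi^\circ=0,\qquad \{\Phi^\circ,H_1\}=-D\Phi^1.\tag{10}$$
By Proposition 3, $\Phi^\circ=\phi(a,\bar a,I,\bar I,J,K,H_0)$ for a rational function $\phi$. We must show that $\phi_K=0$.

By (5), each generator other than $K$ is the lowest part of an integral of $H$. By (10), its bracket with $H_1$ lies in the image of $D$. The partial derivatives of $\phi$ lie in $\ker D$. The chain rule therefore shows that $\phi_K\{K,H_1\}$ is $D$ of a rational function.

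Since $\{K,P\}=P$, $\{K,\bar P\}=-\bar P$ and $\{K,P_1\}=\{K,\bar P_1\}=0$, we have
$$\{K,H_1\}=-P_1\bar P+P\bar P_1=-\beta(Y,DY).$$
Here $Y=(y,\bar y)$, and $\beta$ is the bilinear form
$$\beta(Y,Y')=\sum_{i,k\ge2}(i+1)\bigl(a_{i+k}y_iy_k'-\bar a_{i+k}\bar y_i\bar y_k'\bigr).$$
So there is a rational function $Z$ with
$$DZ=\phi_K\,\beta(Y,DY).\tag{11}$$

Let $\Gamma\subset\mathbb C(a,\bar a)^{2n-2}$ be the common kernel of the $Y$-linear parts of $I,\bar I,K,J$. For $v\in\Gamma$, the derivative $\partial_v$ in the $Y$ variables commutes with $D$. By Proposition 3, it kills every rational integral of $H_0$.

Apply $\partial_v$ to (11). This shows that $\partial_vZ-\phi_K\beta(v,Y)$ is an integral of $H_0$. Applying $\partial_{v'}$ with $v'\in\Gamma$ gives
$$\partial_{v'}\partial_vZ=\phi_K\,\beta(v,v').$$
The left side is symmetric in $v,v'$. So either $\phi_K=0$, or the skew form
$$\Omega(v,v')=\beta(v,v')-\beta(v',v)=\sum_{i,k\ge2}(i-k)\bigl(a_{i+k}v_iv_k'-\bar a_{i+k}\bar v_i\bar v_k'\bigr)$$
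vanishes on $\Gamma$.

Since $n\ge5$, both blocks of $\Omega$ are nonzero: take $(i,k)=(2,3)$. Hence $\operatorname{rank}\Omega\ge4$. The equations coming from $I,\bar I,K$ can be solved for $v_{n-1},\bar v_{n-1},v_n$, and these coordinates do not occur in $\Omega$. Imposing these three equations therefore does not change the rank. The remaining equation lowers it by at most 2. So $\Omega|_\Gamma\ne0$, and $\phi_K=0$. ∎

## 6. Proofs of Theorems A(2), B and C

In Theorem A we may assume $w_1=w_2=1$, by applying an automorphism $c_k\mapsto t^kc_k$ with $t>0$ and multiplying $H$ by a constant.

**The algebras of Killing tensors.** By Proposition 2, it suffices to consider a nonzero polynomial integral $\Phi$ that is homogeneous of degree $N$ in the momenta. By Propositions 3 and 5, $\Phi^\circ$ is a polynomial in the lowest parts of the generators listed in Theorem A(2), respectively Theorem C.

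These lowest parts are algebraically independent, so the generators themselves are independent. The lowest parts are also homogeneous both in weight and in the momenta. Thus the polynomial expressing $\Phi^\circ$ contains only monomials of weight $\operatorname{ord}\Phi$ and momentum degree $N$.

Subtract from $\Phi$ the same polynomial in the generators themselves. The result is zero, or an integral of momentum degree $N$ and larger order. A polynomial of momentum degree $N$ has no terms of weight above $N(n-1)$, so the process terminates. This proves both descriptions. In the real case, take real parts at the end.

**The number of independent integrals.** Let $f_1,\dots,f_\nu$ be a transcendence basis of the field of rational integrals of $H$. Lemma 1 and Propositions 3 and 5 give
$$\nu=2n+2\ \text{ in A(2)},\qquad \nu\le2n+3\ \text{ in B},\qquad \nu=n+1\ \text{ in C}.$$

Every tame integral $\Phi$ satisfies $d\Phi\wedge df_1\wedge\dots\wedge df_\nu=0$. This is clear for rational integrals, and it follows from Proposition 2 for Killing tensors. An analytic integral is, near a point of the zero section, a convergent sum of homogeneous Killing tensors. The identity holds term by term, and then on the whole domain by analytic continuation.

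So at a generic point, the differentials of any finite family of tame integrals lie in the $\nu$-dimensional span $W$ of the $df_i$.

**The number of commuting integrals.** If the Poisson form has rank at least $2\rho$ on $W$, then its isotropic subspaces have dimension at most $\nu-\rho$.

Put $m=\lceil n/2\rceil-1$, and assume $r_n\ne0$. The functions $r_{n-1},\dots,r_{n-m}$ commute. The matrix $(\{r_j,r_{n-i}\})_{1\le i,j\le m}$ is triangular, with nonzero diagonal entries $(2j-n)r_n$. So the rank is at least $2m$ in the real case, and at least $4m$ in the complex case. In Theorem A it is at least $4m+2$, because $r_n$ commutes with all $r_k,\bar r_k$, while $\{J,r_n\}=nr_n$.

Since $n-m=\lfloor n/2\rfloor+1$, the upper bounds in A(2), B and C are respectively
$$2\lfloor n/2\rfloor+3,\qquad 2\lfloor n/2\rfloor+5,\qquad \lfloor n/2\rfloor+2.$$
The first is attained by $H$ and the real and imaginary parts of the $r_k$ with $k\ge n/2$. The third is attained by $H$ and the $r_k$ with $k\ge n/2$.

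**The Euler equation on $V_n$.** An integral $\Phi(l)$ of the kind described in Theorem C is tame on $T^*V_n$. So at generic points $d\Phi=\alpha\,dH+\sum\beta_k\,dr_k$. By (1), $\{l_j,\Phi\}=\alpha\{l_j,H\}$ for all $j$. Thus $d\Phi$ and $dH$ are proportional on the coadjoint orbit. For $n\ge5$, generic orbits have dimension at least $2m\ge4$, so integrability would require a second independent integral on them. ∎

## 7. Proof of Theorem A(1)

Again let $w_1=w_2=1$. For $n=2$, the real and imaginary parts of $r_1,r_2$ suffice. For $n=3,4$, equation (1) gives
$$\dot l_1=\bar l_2l_3+2w_3\bar l_3l_4,\qquad \dot l_2=-\bar l_1l_3,\qquad \dot l_3=-2\bar l_1l_4,\qquad \dot l_4=0.$$

The real and imaginary parts of $r_2,\dots,r_n$ are $2n-2$ independent commuting integrals. They commute with every function of $l,\bar l$. For $n\le4$, equations (3) and (4) give $b_k=r_k$, so
$$l_1=-u,\qquad l_2=r_2+r_3x+r_4x^2,\qquad l_3=r_3+2r_4x,\qquad l_4=r_4.$$
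It suffices to find one integral depending on $l,\bar l$ that is independent of $H$ as a function of $(x,u)$, for generic fixed $r_2,\dots,r_n$.

For $n=3$, take $\operatorname{Im}(l_1l_2\bar l_3)$. It is conserved because
$$\frac d{dt}(l_1l_2\bar l_3)=|l_3|^2(|l_2|^2-|l_1|^2)$$
is real. It is independent of $H$, since $l_1,l_2$ vary freely when $r_3\ne0$.

For $n=4$, the function $C=4l_2l_4-l_3^2=4r_2r_4-r_3^2$ is conserved. Where $l_4\ne0$, put
$$q=\frac{l_3}{2l_4},\qquad \rho=|l_4|^2,\qquad \gamma=\frac{\bar l_4C}{4l_4}.$$
Then $\rho$ and $\gamma$ are constant, $\dot q=-\bar l_1=-\dot c_1$, and
$$\ddot q=-2\rho(|q|^2+2w_3)q-2\gamma\bar q.\tag{12}$$
This is the classical planar Garnier system [14].

Put $M=q\dot{\bar q}-\bar q\dot q$, so that $\dot M=2\gamma\bar q^2-2\bar\gamma q^2$. Define the real function
$$F=\rho M^2+4(\bar\gamma\dot q^2+\gamma\dot{\bar q}^2)+4\rho(|q|^2+4w_3)(\bar\gamma q^2+\gamma\bar q^2)+16|\gamma|^2|q|^2.$$
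Its derivative is linear in $\dot q,\dot{\bar q}$. The coefficient of $\dot q$, term by term, is
$$\begin{aligned}&(4\rho\bar\gamma q^2\bar q-4\rho\gamma\bar q^3)-(16\rho\bar\gamma q^2\bar q+32\rho w_3\bar\gamma q+16|\gamma|^2\bar q)\\&\qquad+(12\rho\bar\gamma q^2\bar q+4\rho\gamma\bar q^3+32\rho w_3\bar\gamma q)+16|\gamma|^2\bar q=0.\end{aligned}$$
The coefficient of $\dot{\bar q}$ is its conjugate. Hence $F$ is conserved, and so is the polynomial
$$\begin{aligned}4\rho F={}&(l_1l_3\bar l_4-\bar l_1\bar l_3l_4)^2+8\operatorname{Re}(Cl_1^2\bar l_4^2)\\&+\tfrac12(|l_3|^2+16w_3|l_4|^2)\operatorname{Re}(C\bar l_3^2)+|C|^2|l_3|^2.\end{aligned}\tag{13}$$
At $q=0$ we have $H=|\dot q|^2+\text{const}$ and $F=8\operatorname{Re}(\bar\gamma\dot q^2)$. These are independent when $\gamma\ne0$. This proves Liouville integrability.

To integrate (12) for $\gamma\ne0$, choose $\kappa$ with $\kappa^2=-4\gamma/\rho$. Put
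$$q=\kappa\cosh(\sigma+i\tau),\qquad X_1=\cosh2\sigma,\qquad X_2=\cos2\tau.$$
The energy $E=|\dot q|^2+\rho|q|^4+4w_3\rho|q|^2+2\operatorname{Re}(\bar\gamma q^2)$ of (12) takes the Liouville form
$$E=\frac{|\kappa|^2}8(X_1-X_2)\left(\frac{\dot X_1^2}{X_1^2-1}-\frac{\dot X_2^2}{X_2^2-1}\right)+\frac{Q(X_1)-Q(X_2)}{X_1-X_2},$$
where $Q(X)=\tfrac14\rho|\kappa|^4(X^3-X)+2w_3\rho|\kappa|^2X^2$. Separation of variables gives, with a constant $E'$,
$$(X_1-X_2)^2\dot X_i^2=\frac8{|\kappa|^2}(X_i^2-1)\bigl(EX_i+E'-Q(X_i)\bigr),\qquad i=1,2.$$
The right side is a quintic, so generically these are hyperelliptic quadratures of genus 2. Then $c_1=\text{const}-q$, and $c_2,c_3,c_4$ follow by successive integration of the triangular system $\dot c_k=\sum_jw_j\bar l_j\,L_jc_k$. ∎
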